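\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\norms}[1]{\Vert#1\Vert}
\newcommand{\iprods}[1]{\langle#1\rangle}
\newcommand{\gra}[1]{\mathrm{gra}(#1)}
\newcommand{\zer}[1]{\mathrm{zer}(#1)}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\xs}{x^{\star}}
\newcommand{\xin}{x^{\mathrm{in}}}
\newcommand{\xout}{x^{\mathrm{out}}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
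\newcommand{\Eproof}{\hfill$\square$}

\title{Optimal Oracle Complexity of Co-Hypomonotone Inclusions:\\
A Single-Call Method and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the deterministic oracle complexity of the inclusion $0\in Fx+Tx$, where $F$ is $L$-Lipschitz continuous, $T$ is maximally monotone, and $F+T$ is $\rho$-co-hypomonotone. Let $D$ bound the initial distance to a solution.
First, for every $L\rho<1$, we give a single-loop method with one evaluation of $F$ and one resolvent per iteration whose final residual after $n$ evaluations is $O\big(LD/((1-L\rho)n)\big)$. This removes a factor $1/(1-L\rho)$ and a logarithm from the earlier accelerated bound in this range.
Second, we show that restarting the method gives an $o(1/k)$ rate and convergence of the iterates.
Third, we prove a matching lower bound for all deterministic methods. For equations, the residual is asymptotically at most $4LD/((1-L\rho)n)$, and $4$ is the smallest constant valid for all $L\rho<1$.
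Finally, we show that no dimension-free rate exists if $L\rho\ge1$, or if $2L\rho>1$ and the monotonicity of $T$ is dropped.
\end{abstract}

\section{Introduction}

\noindent\textbf{Overview.}
Co-hypomonotonicity is one of the few nonmonotone conditions under which first-order methods for inclusions and minimax problems can be accelerated. Tran-Dinh and Nguyen-Trung \cite{TN} proved $O(1/k)$ and $o(1/k)$ residual rates, and convergence of the iterates, for a large family of extragradient-type methods. They require $2L\rho<1$ with two operator calls per iteration, and a much smaller $L\rho$ with one call. Alacaoglu, Kim, and Wright \cite{AKW} reached $L\rho<1$ by a double loop, at the cost of a logarithm and a factor $(1-L\rho)^{-2}$. This paper finds the optimal rate on the whole range and attains it with one call per iteration.

\subsection{Problem statement and oracle model}

\head{(a) Problem statement.}
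Given $F:\R^p\to\R^p$ and a multivalued mapping $T$ on $\R^p$, we study
\begin{equation}\label{eq:NI}
\text{Find $\xs\in\R^p$ such that:}\quad 0\in\Phi\xs:=F\xs+T\xs. \tag{NI}
\end{equation}
When $T=0$, we call \eqref{eq:NI} an \emph{equation}. Accuracy is measured by $r(x):=\inf_{\xi\in Tx}\norms{Fx+\xi}$.

\begin{assumption}\label{as:A}
$F$ is $L$-Lipschitz continuous with $L>0$, $T$ is maximally monotone, $\zer{\Phi}\ne\emptyset$, and $\Phi$ is $\rho$-co-hypomonotone with $\rho\ge0$, that is,
\[
\iprods{w-w',x-x'}\ge-\rho\norms{w-w'}^2\qquad\text{for all }(x,w),(x',w')\in\gra{\Phi}.
\]
\end{assumption}

\head{(b) Oracle model.}
A deterministic method knows $p$, $L$, $\rho$, a point $\xin$, and a number $D>0$ such that $\norms{\xin-\xs}\le D$ for some $\xs\in\zer{\Phi}$. It evaluates $F$ at $n$ points and the resolvents of $T$ at finitely many points, all chosen adaptively, and then returns $\xout$. Define
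\[
\Err_n:=\inf_{\text{methods}}\ \sup_{\text{instances}}\ \frac{r(\xout)}{LD},
\]
where the supremum is over all dimensions and all instances satisfying Assumption~\ref{as:A}. Let $\Err_n^0$ be the same quantity for equations. By scaling, both depend only on $n$ and $L\rho$.

\subsection{Our goals and contributions}

\head{(a) Our goals.}
We want the exact range of $L\rho$ in which $\Err_n\to0$, and the dependence of $\Err_n$ on both $n$ and $L\rho$. For $L\rho<1$, put
\begin{equation}\label{eq:Gamma}
\delta:=1-L\rho,\qquad \vartheta:=\arccos(L\rho),\qquad \alpha:=\frac{\pi}{2\pi-\vartheta},\qquad
\Gamma:=2\alpha\sin\vartheta\,\tan\frac{\alpha\vartheta}{2}.
\end{equation}

\begin{theorem}[Main theorem]\label{th:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $L\rho<1$, then for every $n\ge2$,
\[
\frac{1}{30(1+\delta n)}\le\Err_n^0\le\Err_n\le\frac{810}{1+\delta n}.
\]
\item[(ii)] If $L\rho<1$, then $\limsup_{n}n\,\Err_n\le(8+16\sqrt{\delta})/\delta$, and
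\[
\frac{2}{\Gamma}\le\liminf_{n\to\infty}n\,\Err^0_n\le\limsup_{n\to\infty}n\,\Err^0_n
\le\frac{10+6L\rho}{(3+L\rho)\,\delta}\le\frac{4}{\delta}.
\]
Moreover, $2\delta/\Gamma\to4$ as $L\rho\uparrow1$, so the constant $4$ cannot be lowered.
\item[(iii)] If $L\rho\ge1$, then $\Err^0_n=1$ for every $n\ge1$.
\end{enumerate}
\end{theorem}

In particular, for $L\rho<1$ and $\varepsilon\le LD/60$, reaching $r(\xout)\le\varepsilon$ takes $\Theta\big(LD/(\delta\varepsilon)\big)$ evaluations, with absolute implied constants.

\head{(b) Our contributions.}
Table~\ref{tbl} places the following results next to earlier ones.
\begin{enumerate}
\item \textbf{\textit{A single-call method for the whole range.}} All upper bounds in Theorem~\ref{th:main} for $L\rho<1$ come from one scheme, \eqref{eq:DOG}, which also returns a certificate $\xi\in T\xout$.
\item \textbf{\textit{Faster asymptotic rate and convergence of iterates.}} With restarts, the scheme needs no prescribed horizon, its output has residual $o(1/k)$, and its iterates converge (Theorem~\ref{th:restart}).
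\item \textbf{\textit{Matching lower bounds.}} These hold for every deterministic method, without a linear-span assumption (Theorem~\ref{th:lower}).
\item \textbf{\textit{Sharp thresholds.}} If only $T+\sigma\Id$ is maximally monotone, where $0\le\sigma<L$, then a dimension-free rate exists exactly when $(L+\sigma)\rho<1$ (Theorem~\ref{th:threshold}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{Evaluations of $F$ needed to reach $r(x)\le\varepsilon$.}\label{tbl}
\medskip
\begin{tabular}{|l|c|c|c|}\hline
Reference & Range & Evaluations & Calls per iteration\\ \hline
\cite{LK,COZ,TN,YZ} & $2L\rho<1$ & $O(1/\varepsilon)$ & 2\\ \hline
\cite{CZ} & $60L\rho\le1$ & $O(1/\varepsilon)$ & 1\\ \hline
\cite{TN} & $8\sqrt3L\rho<1$ & $O(1/\varepsilon)$ & 1\\ \hline
\cite{PMC} (weak Minty condition) & $L\rho<1$ & $O(1/\varepsilon^2)$ & inner loop\\ \hline
\cite{AKW} & $L\rho<1$ & $\widetilde O\big(LD/(\delta^2\varepsilon)\big)$ & inner loop\\ \hline
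This paper & $L\rho<1$ & $\Theta\big(LD/(\delta\varepsilon)\big)$ & 1\\ \hline
\end{tabular}
\end{table}

\head{(c) Comparison.}
\begin{itemize}
\item The results of \cite{TN} do not assume that $T$ is monotone. Some such assumption is needed to improve their range: without it, Theorem~\ref{th:threshold} shows that $2L\rho<1$ is optimal up to the endpoint.
\item For monotone equations, Theorem~\ref{th:main}(ii) gives the asymptotic bound $\frac{10}{3}LD/n$. The fast extragradient method \cite{LK} guarantees $2LD/k$ after $2k$ evaluations, which is $4LD/n$.
\item Several finer questions are not settled here. We do not find the exact asymptotic constant at a fixed $L\rho$, and for $T\ne0$ our constants as $L\rho\uparrow1$ are $4$ and $8$. The lower bounds do not cover randomized methods. Our rates concern the final point of a run or of a restart stage, whereas those of \cite{TN} hold at every iteration.
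\end{itemize}

\subsection{Related work}

\head{(a) Methods beyond monotonicity.}
Anchored extragradient methods originate in \cite{YR} and were extended to co-hypomonotone problems in \cite{LK,COZ,CZ,YZ,TN}. The best bound we know for $1/2\le L\rho<1$ is \cite[Corollary~2.2]{AKW}; its best stepsize gives the entry in Table~\ref{tbl}. Stochastic versions appear in \cite{AKW,LT}. Fan, Li, and Chen \cite{FLC} conjectured that $1/L$ is the limit for $\rho$ under the weak Minty condition, and \cite{PMC} proved this for the relaxed proximal point method.

\head{(b) Optimism and dual anchoring.}
Our scheme combines two known ideas. One is the optimistic, or forward-reflected-backward, step \cite{Popov,MT}, with unequal coefficients as in \cite{Bohm}. The other is the fixed-horizon dual anchoring of Yoon, Kim, Suh, and Ryu \cite{YKSR}; see also \cite{YG,YL}. Our momentum coefficients, and the comparison of every iterate with one reference point, come from that work. We use dual anchoring as a way of turning an ergodic average into an actual iterate, and we combine it with an analysis of the optimistic step that remains valid up to $L\rho=1$.

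\head{(c) Lower bounds.}
The reduction to extremal polynomials and the resisting oracle go back to Nemirovsky \cite{Nem}; our choice of rotation follows \cite{CDHS}. Shugart and Altschuler \cite{SA} used the Green function of a half-disc to obtain the constant $3\sqrt3/2$ for monotone equations and Krylov-subspace methods. This is $2/\Gamma$ at $\rho=0$. We apply their approach to a crescent and make the estimate uniform in $L\rho$.

\subsection{Paper organization}
Section~\ref{sec:back} gives two preliminary lemmas. Section~\ref{sec:method} presents the method, its key estimates, and its guarantees. Section~\ref{sec:lower} contains the lower bounds and the proof of Theorem~\ref{th:main}. The longer proofs are in the appendices, in the order of the statements.

\section{Background and Preliminary Results}\label{sec:back}

We write $J_{\eta T}:=(\Id+\eta T)^{-1}$. If $T$ is maximally monotone, this mapping is single-valued, defined on $\R^p$, and nonexpansive \cite{BC}. Dividing $F$ and $T$ by $L$ replaces $(L,\rho)$ by $(1,L\rho)$. Hence \emph{we take $L=1$ from now on}, except in Theorem~\ref{th:threshold}.

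In this section and the next, Assumption~\ref{as:A} holds with $\rho<1$, and $\eta\in[\frac12,1)$ satisfies $\eta>\rho$. Put
\[
\beta:=\eta-\rho,\qquad b:=\sqrt{\eta^2-(2\eta-1)\rho}=\sqrt{(1-\eta)^2+(2\eta-1)\delta}\in(0,1),
\]
and define the quadratic form $Q(u,w):=\iprods{w,u}-\beta\norms{w}^2$ on $\R^p\times\R^p$.

\head{(a) The Yosida approximation.}
The mapping $W$ below is used only in the analysis. Its co-coercivity is well known \cite{BMW,AKW}. The point of the lemma is that its Lipschitz constant $1/b$ can be of order $\delta^{-1/2}$, while co-coercivity alone gives $1/\beta\ge\delta^{-1}$.

\begin{lemma}\label{le:W}
For each $u\in\R^p$, there is a unique $(x,w)\in\gra{\Phi}$ with $x+\eta w=u$. Write $Wu:=w$. Then $\zer{W}=\zer{\Phi}$, and for all $u,u'\in\R^p$,
\[
Q(u-u',Wu-Wu')\ge0\qquad\text{and}\qquad b\norms{Wu-Wu'}\le\norms{u-u'}.
\]
\end{lemma}

\head{(b) Initialization.}
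Our method starts from a point of $\gra{T}$, which is obtained as follows.

\begin{lemma}\label{le:init}
Let $\ell\ge1$, $\bar x^0:=\xin$, and $\bar x^{i+1}:=J_{\eta T}(\xin-\eta F\bar x^i)$ for $0\le i<\ell$. Set $x^0:=\bar x^\ell$, $\xi^0:=(\xin-x^0)/\eta-F\bar x^{\ell-1}\in Tx^0$, and $w^0:=Fx^0+\xi^0$. This uses $\ell+1$ evaluations of $F$, and
\[
\norms{x^0+\eta w^0-\xs}\le(1+3\eta^\ell)D.
\]
If $\ell=1$ and $\eta\ge3/4$, then also $\norms{w^0}\le7D$.
\end{lemma}

\section{A Class of Dual-Anchored Optimistic Methods for \eqref{eq:NI}}\label{sec:method}

\subsection{The Method and Its Parameters}

\head{(a) The proposed method.}
Fix a horizon $N\ge0$, positive stepsizes $c_0,\dots,c_N$, and $\nu>0$. Define
\[
t_{N+1}:=\nu b,\qquad t_k:=t_{k+1}+c_k,\qquad\theta_k:=t_{k+1}/t_k\qquad(0\le k\le N).
\]
Given $(x^0,\xi^0)\in\gra{T}$, set $x^{-1}:=x^0$ and $v^0:=w^0:=Fx^0+\xi^0$. For $k=0,\dots,N-1$, update
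\begin{equation}\label{eq:DOG}
\left\{\begin{aligned}
y^k&:=x^k+\eta\xi^k-\theta_k\big[c_kv^k+\eta(Fx^k-Fx^{k-1})\big],\\
x^{k+1}&:=J_{\eta T}y^k,\qquad \xi^{k+1}:=(y^k-x^{k+1})/\eta,\\
w^{k+1}&:=Fx^{k+1}+\xi^{k+1},\\
v^{k+1}&:=\theta_kv^k+w^{k+1}-w^k.
\end{aligned}\right.\tag{DOG}
\end{equation}
Each iteration uses one new value of $F$ and one resolvent. Since $\xi^k\in Tx^k$, we have $r(x^k)\le\norms{w^k}$.

\head{(b) Conditions on the parameters.}
For $\lambda>0$ and $c>0$, put $\mu:=1+\lambda$ and
\[
\Bc(w,f,g):=(2\beta-\mu c)\norms{w}^2+\frac{\lambda}{c}\big[(1-\eta^2)\norms{f}^2+\eta^2\norms{g}^2\big]
-\mu\eta\norms{f+g}^2+2\mu\eta\iprods{w,g}.
\]
We call $(\eta,\lambda,c)$ \emph{admissible} if there is $\omega>0$ such that $\Bc(w,f,g)\ge\omega\norms{w}^2$ for all $w,f,g$. When $T=0$, we require this only for $g=0$. With $c_{N+1}:=c_N$, the stepsizes must satisfy
\begin{equation}\label{eq:steps}
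c_{k+1}\le c_k\le c\qquad\text{and}\qquad\mu\eta(c_k-c_{k+1})\le\omega c_k\qquad(0\le k\le N).
\end{equation}

\head{(c) Two instances.}
In both instances below, $c$ is of order $\delta$.

\begin{lemma}\label{le:adm}
The following triples are admissible.
\begin{enumerate}
\item[(i)] For general $T$: $\eta=1-\frac{\delta}{4}$, $\lambda=1$, and $c=\frac{\delta}{4(1+\epsilon)}$ with $\epsilon\ge2\sqrt\delta$. In this case,
$\Bc(w,f,g)\ge2\epsilon c\norms{w}^2+\frac34\epsilon\norms{f}^2$.
\item[(ii)] For $T=0$: $\eta=\frac{1+\rho}{2}$, $\lambda=\frac{2\eta}{1+\eta}$, and $0<c<\frac{(3+\rho)\delta}{5+3\rho}$.
\end{enumerate}
\end{lemma}

\subsection{Key Estimates for Convergence Analysis}

Fix $\xs\in\zer{\Phi}$, and put $u^k:=x^k+\eta w^k$ and $\Rc_0:=\norms{u^0-\xs}$. Note that $w^k=Wu^k$.

\head{(a) Auxiliary sequences.}
For a sequence $a^0,\dots,a^N$, define its \emph{magnification} by
\[
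\hat a^0:=a^0,\qquad\hat a^{k+1}:=\hat a^k+\frac{t_0}{t_{k+1}}(a^{k+1}-a^k).
\]
By induction,
\begin{equation}\label{eq:avg}
t_0a^k=\sum_{j<k}c_j\hat a^j+t_k\hat a^k\qquad(0\le k\le N),
\end{equation}
so $a^k$ is a convex combination of $\hat a^0,\dots,\hat a^k$. We apply this to $x^k$, $w^k$, and $u^k$. With $\xi^{-1}:=\xi^0$, define for $0\le k\le N$
\[
f^k:=\frac{t_0}{t_k}(Fx^k-Fx^{k-1}),\qquad g^k:=\frac{t_0}{t_k}(\xi^k-\xi^{k-1}),\qquad d^k:=c_k\hat w^k+\eta f^k,
\]
and let $z^0:=u^0$, $z^{k+1}:=z^k-c_k\hat w^k$, $d^{-1}:=0$, and $\hat w^{-1}:=w^0$. Then $\hat w^k-\hat w^{k-1}=f^k+g^k$.

\begin{lemma}\label{le:dyn}
For $0\le k\le N$, we have
\[
\hat u^k=z^k+\eta f^k=z^{k+1}+d^k\qquad\text{and}\qquad\norms{f^k}^2+\eta^2\norms{g^k}^2\le\norms{d^{k-1}}^2.
\]
\end{lemma}

By \eqref{eq:avg}, the final residual is an average that telescopes:
\begin{equation}\label{eq:out}
t_0w^N=z^0-z^{N+1}+\nu b\,\hat w^N.
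\end{equation}
It therefore suffices to bound $z^{N+1}$ and $\hat w^N$.

\head{(b) Co-hypomonotonicity on average.}
The pairs $(\hat x^k,\hat w^k)$ need not lie in $\gra{\Phi}$. However, they inherit a summed form of co-hypomonotonicity. Define
\[
S_k:=\sum_{j<k}c_jQ(\hat u^j-\xs,\hat w^j),\qquad
W_ky:=\hat w^k+\frac{t_0}{t_k}\Big[W\Big(u^k+\frac{t_k}{t_0}(y-\hat u^k)\Big)-w^k\Big].
\]
The mapping $W_k$ is $(1/b)$-Lipschitz continuous, and $W_k\hat u^k=\hat w^k$.

\begin{lemma}\label{le:sum}
For $0\le k\le N$ and every $y\in\R^p$,
\[
S_k+t_kQ(y-\xs,W_ky)\ge0\qquad\text{and}\qquad0\le\frac{S_k}{t_k}\le\frac{S_{k+1}}{t_{k+1}}.
\]
\end{lemma}

\head{(c) Lyapunov function and descent property.}
For $-1\le k\le N$, define
\[
\Pc_k:=\norms{z^{k+1}-\xs}^2+\lambda\norms{d^k}^2+2S_{k+1},\qquad
\Lc_k:=\Pc_k-\mu\eta c_{k+1}\norms{\hat w^k}^2.
\]
The negative term cancels the product $\iprods{\hat w^k,f^k}$ in the descent estimate. This cancellation is what permits stepsizes of order $\delta$.

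\begin{lemma}\label{le:descent}
Let $(\eta,\lambda,c)$ be admissible and let \eqref{eq:steps} hold. Put $\Bc_k:=\Bc(\hat w^k,f^k,g^k)$. Then $\Lc_{-1}\le\Rc_0^2$ and, for $0\le k\le N$,
\[
\Lc_k\le\Lc_{k-1}-c_k\Bc_k+\mu\eta(c_k-c_{k+1})\norms{\hat w^k}^2\le\Lc_{k-1}.
\]
\end{lemma}

\head{(d) Lower bound of $\Lc_k$.}
Lemma~\ref{le:sum} says that $\xs$ is an approximate zero of $W_k$. An argument of Br{\o}ndsted--Rockafellar type (cf.\ \cite{BS}) then controls the negative term in $\Lc_k$.

\begin{lemma}\label{le:point}
Let $\Lambda:=1+\frac1\lambda+\frac2\nu$. Then $b^2\norms{\hat w^k}^2\le\Lambda\Pc_k$ for $0\le k\le N$.
\end{lemma}

\subsection{Convergence Guarantees of \eqref{eq:DOG}}

\head{(a) The $O(1/N)$ rate.}
The key estimates combine into the following bound.

\begin{theorem}\label{th:gen}
Let $(\eta,\lambda,c)$ be admissible, let \eqref{eq:steps} hold, and suppose that $\chi:=\mu\eta c_N\Lambda/b^2<1$. Then
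\[
\norms{Fx^N+\xi^N}\le\frac{\Rc_0}{t_0}\Big(1+\frac{1+\nu\sqrt\Lambda}{\sqrt{1-\chi}}\Big).
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{le:descent} and \ref{le:point} give $(1-\chi)\Pc_N\le\Lc_N\le\Rc_0^2$. By \eqref{eq:out} and Lemma~\ref{le:point},
$t_0\norms{w^N}\le\Rc_0+\norms{z^{N+1}-\xs}+\nu b\norms{\hat w^N}\le\Rc_0+(1+\nu\sqrt\Lambda)\sqrt{\Pc_N}$.
\end{proof}

\begin{corollary}\label{co:const}
Choose $\eta=1-\delta/4$, $c_k=\delta/16$ for all $k$, and $\nu=1$. Then, for every $N\ge0$,
\[
\norms{Fx^N+\xi^N}\le\frac{100\,\Rc_0}{\delta(N+1)}.
\]
\end{corollary}

\begin{proof}
Use Lemma~\ref{le:adm}(i) with $\epsilon=3$. Here $\Lambda=4$ and $b^2=\delta(1-7\delta/16)$, so $\chi=\frac{8-2\delta}{16-7\delta}\le\frac23$. Finally, $t_0\ge\delta(N+1)/16$ and $16(1+3\sqrt3)<100$.
\end{proof}

\head{(b) The asymptotic constant.}
Decreasing the last few stepsizes reduces the factor in Theorem~\ref{th:gen} to $2+o(1)$.

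\begin{corollary}\label{co:asym}
Let $(\eta,\lambda,c)$ be admissible, and fix $\tau\in(0,1)$ with $\mu\eta(1-\tau)\le\omega$. For large $n$, put $\ell:=\lceil\sqrt n\rceil$, $N:=n-\ell-1$, $\nu:=1/\ell$, and $c_k:=c\,\tau^{\max\{k-N+\ell,\,0\}}$ for $k\le N$. Initialize by Lemma~\ref{le:init}. Then \eqref{eq:DOG} uses $n$ evaluations of $F$ in total, and
\[
\norms{Fx^N+\xi^N}\le\frac{(2+o(1))D}{cn}\qquad(n\to\infty),
\]
where $o(1)$ depends only on $(\rho,\eta,\lambda,c,\tau)$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:steps} holds and $\Lambda=O(\ell)$. Hence $\chi=O(\ell\tau^\ell)\to0$ and $\nu\sqrt\Lambda\to0$. Also $t_0\ge c(N-\ell)$ and $\Rc_0\le(1+3\eta^\ell)D$. Now apply Theorem~\ref{th:gen}.
\end{proof}

\head{(c) The $o(1/k)$ rate and convergence of iterates.}
Run \eqref{eq:DOG} in stages $j=0,1,\dots$ with the parameters of Corollary~\ref{co:const} and horizons $N_j:=2^j\lceil144/\delta\rceil$. Each stage starts from the final pair $(x,\xi)$ of the preceding one. After $k\ge N_0$ iterations in total, the output $(\tilde x^k,\tilde\xi^k)$ is the final pair of the last completed stage.

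\begin{theorem}\label{th:restart}
There is an absolute constant $C$ such that, for all $k\ge N_0$,
\[
\norms{F\tilde x^k+\tilde\xi^k}\le\frac{C\,\Rc_0}{\delta k},
\qquad\text{and}\qquad\lim_{k\to\infty}k\norms{F\tilde x^k+\tilde\xi^k}=0.
\]
Moreover, the whole sequence of iterates, including those inside the stages, converges to a point of $\zer{\Phi}$.
\end{theorem}

\section{Lower Bounds and Sharp Thresholds}\label{sec:lower}

\subsection{Key Estimates}

\head{(a) Reduction to polynomials.}
For an infinite compact set $K\subset\C$, define
\[
E_m(K):=\min\Big\{\max_{z\in K}|q(z)|\ :\ q\in\R[z],\ \deg q\le m,\ q(0)=0,\ q'(0)=1\Big\}.
\]

\begin{lemma}\label{le:resist}
Let $\rho\ge0$, $0\le\sigma<1$, and let $K$ be an infinite compact subset of
\[
\{z\in\C:\ |z+\sigma|\le1,\ \re z+\rho|z|^2\ge0\}.
\]
Let $n\ge1$, $p\ge3(n+1)$, $T=-\sigma\Id$, and $\xin=0$. For every deterministic method with $n$ evaluations, there is an affine $1$-Lipschitz continuous $F$ such that $\Phi$ is $\rho$-co-hypomonotone, $\Phi$ has a zero of norm $D$, and $\norms{\Phi\xout}\ge E_{n+1}(K)D$.
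\end{lemma}

\head{(b) The Green function of a crescent.}
For $\rho<1$, let $K_\rho:=\{z\in\C:|z|\le1,\ \re z+\rho|z|^2\ge0\}$. This is a crescent whose tips approach each other as $\rho\uparrow1$.

\begin{lemma}\label{le:green}
There is a function $G:\C\to[0,\infty)$ such that $|q(z)|\le\exp(mG(z))\max_{K_\rho}|q|$ for all $z\in\C$ and all polynomials $q$ of degree at most $m$, and
\[
G(z)\le7\delta|z|\quad\text{for }|z|\le\tfrac13,\qquad
G(z)\le\Gamma\max\{-\re z,0\}+O(|z|^2)\quad\text{as }z\to0.
\]
\end{lemma}

\subsection{Lower Complexity Bounds}

\begin{theorem}\label{th:lower}
If $\rho<1$, then $\Err^0_n\ge\frac{1}{30(1+\delta n)}$ for all $n\ge1$, and $\liminf_{n}n\,\Err^0_n\ge2/\Gamma$.
\end{theorem}

The next theorem is stated for general $L$.

\begin{theorem}\label{th:threshold}
Let $0\le\sigma<L$. In Assumption~\ref{as:A}, require only that $T+\sigma\Id$ be maximally monotone.
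\begin{enumerate}
\item[(i)] If $(L+\sigma)\rho<1$, then the results of Section~\ref{sec:method} apply to the splitting $(F-\sigma\Id)+(T+\sigma\Id)$, with Lipschitz constant $L+\sigma$ and the same oracles.
\item[(ii)] If $(L+\sigma)\rho\ge1$, then for every $n\ge1$ and every deterministic method with $n$ evaluations, some instance with $T=-\sigma\Id$ has $r(\xout)\ge(L-\sigma)D$.
\end{enumerate}
In particular, if $2L\rho>1$, there is no dimension-free rate under the sole assumption that $T$ is closed and that $J_{\eta T}$ is single-valued and everywhere defined for $0<\eta\le1/L$.
\end{theorem}

\begin{proof}
For (i), note that $J_{\eta(T+\sigma\Id)}y=J_{\eta'T}\big(y/(1+\eta\sigma)\big)$ with $\eta':=\eta/(1+\eta\sigma)$.

For (ii), scale to $L=1$, and let $K$ be the circle of points $z=-\sigma+e^{i\varphi}$. On $K$,
\[
\re z+\rho|z|^2\ge\re z+\frac{|z|^2}{1+\sigma}=\frac{(1-\sigma)(1+\cos\varphi)}{1+\sigma}\ge0.
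\]
The circle encloses the disc $|z|<1-\sigma$. The maximum principle and Cauchy's estimate therefore give $E_m(K)\ge1-\sigma$ for every $m$, and Lemma~\ref{le:resist} applies.

If $2L\rho>1$, some $\sigma\in[0,L)$ satisfies $(L+\sigma)\rho\ge1$. For $T=-\sigma\Id$ and $\eta\le1/L$, we have $J_{\eta T}=(1-\eta\sigma)^{-1}\Id$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bounds in (i) and (ii) are Theorem~\ref{th:lower}. Use Lemma~\ref{le:init} with $\ell=1$, so that $\Rc_0\le4D$, and then Corollary~\ref{co:const} with $N=n-2$. This gives $\Err_n\le800/(\delta n)$. Returning $x^0$ instead gives $\Err_n\le7$. The smaller of these two bounds is at most $807/(1+\delta n)$, which proves (i).

The upper bounds in (ii) follow from Corollary~\ref{co:asym}. We use Lemma~\ref{le:adm}(i) with $\epsilon=2\sqrt\delta$, and Lemma~\ref{le:adm}(ii) with $c$ tending to its upper limit. As $\vartheta\to0$, we have $\delta\sim\vartheta^2/2$ and $\Gamma\sim\vartheta^2/4$, so $2\delta/\Gamma\to4$.

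In (iii), Theorem~\ref{th:threshold}(ii) with $\sigma=0$ gives $\Err^0_n\ge1$, and returning $\xin$ gives $\Err_n^0\le1$.
\end{proof}

\appendix

\section{The Proof of Technical Results in Section~\ref{sec:back}}

\subsection{The Proof of Lemma~\ref{le:W}}
A pair $(x,w)$ with $x+\eta w=u$ lies in $\gra{\Phi}$ if and only if $x=J_{\eta T}(u-\eta Fx)$. The right-hand side is an $\eta$-contraction in $x$, so there is exactly one such pair. Also, $Wu=0$ means that $(u,0)\in\gra{\Phi}$.

Now let $x$, $w$, and $u=x+\eta w$ denote the differences of two such triples. Then $Q(u,w)=\iprods{w,x}+\rho\norms{w}^2\ge0$. Since $T$ is monotone and $F$ is $1$-Lipschitz continuous, we also have $\iprods{w,x}\ge-\norms{x}^2$. Using $2\eta\ge1$, we get
\[
\norms{u}^2=\big(\norms{x}^2+\iprods{w,x}\big)+(2\eta-1)\iprods{w,x}+\eta^2\norms{w}^2\ge b^2\norms{w}^2.
\]
This proves the lemma.\Eproof

\subsection{The Proof of Lemma~\ref{le:init}}
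Since $\xs=J_{\eta T}(\xs-\eta F\xs)$, we have $\norms{\bar x^1-\xs}\le(1+\eta)D$ and $\norms{\bar x^1-\bar x^0}\le3D$. By contraction, $\norms{\bar x^\ell-\bar x^{\ell-1}}\le3\eta^{\ell-1}D$. The first bound follows from
\[
x^0+\eta w^0=\xin+\eta(F\bar x^\ell-F\bar x^{\ell-1}).
\]
For $\ell=1$, we obtain $\eta\norms{w^0}\le(1+3\eta)D+(1+\eta)D$, which gives the second bound.\Eproof

\section{The Proof of Technical Results in Section~\ref{sec:method}}

\subsection{The Proof of Lemma~\ref{le:adm}}
(i) Here $\mu=2$ and $\beta=3(1+\epsilon)c$. Hence $2\beta-\mu c=(4+6\epsilon)c$ and $(1-\eta^2)/c=(1+\epsilon)(1+\eta)\ge2\eta(1+\epsilon)$. By Young's inequality,
\[
\norms{f+g}^2\le\Big(1+\frac\epsilon2\Big)\norms{f}^2+\Big(1+\frac2\epsilon\Big)\norms{g}^2,\qquad
4\eta\iprods{w,g}\ge-4(1+\epsilon)c\norms{w}^2-\frac{\eta^2}{(1+\epsilon)c}\norms{g}^2.
\]
Substituting these bounds and $(1+\epsilon)c=\delta/4$ gives
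\[
\Bc(w,f,g)\ge2\epsilon c\norms{w}^2+\eta\epsilon\norms{f}^2+\frac{2\eta}{\epsilon\delta}\big[2\eta\epsilon^2-(2+\epsilon)\delta\big]\norms{g}^2.
\]
We have $\delta\le\epsilon^2/4$ and $\delta\le\sqrt\delta\le\epsilon/2$, so $(2+\epsilon)\delta\le\epsilon^2$. Since $\eta\ge3/4$, the claim follows.

(ii) Here $2\beta=\delta$, $\lambda(1-\eta^2)=\eta\delta$, and $\mu=\frac{5+3\rho}{3+\rho}$. Thus
\[
\Bc(w,f,0)=(\delta-\mu c)\Big(\norms{w}^2+\frac\eta c\norms{f}^2\Big),
\]
and $\delta-\mu c>0$ by the choice of $c$.\Eproof

\subsection{The Proof of Lemma~\ref{le:dyn}}
The last line of \eqref{eq:DOG} gives $v^k=\frac{t_k}{t_0}\hat w^k$ by induction. Hence, for $k<N$,
\[
x^{k+1}+\eta\xi^{k+1}=y^k=x^k+\eta\xi^k-\frac{t_{k+1}}{t_0}d^k.
\]
Multiplying by $t_0/t_{k+1}$, we obtain
\begin{equation}\label{eq:virt}
\hat x^{k+1}-\hat x^k+\eta g^{k+1}=-d^k.
\end{equation}
The vectors $\hat x^{k+1}-\hat x^k$, $f^{k+1}$, and $g^{k+1}$ are the increments of $x$, $Fx$, and $\xi$, multiplied by one positive number. Therefore $\norms{f^{k+1}}\le\norms{\hat x^{k+1}-\hat x^k}$ and $\iprods{g^{k+1},\hat x^{k+1}-\hat x^k}\ge0$. Taking squared norms in \eqref{eq:virt} proves the inequality for indices $1,\dots,N$. At index $0$, both sides vanish.

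Next, \eqref{eq:virt} yields
\[
\hat u^{k+1}-\hat u^k=\hat x^{k+1}-\hat x^k+\eta(f^{k+1}+g^{k+1})=-c_k\hat w^k+\eta(f^{k+1}-f^k).
\]
Since $\hat u^0=z^0$ and $f^0=0$, induction gives $\hat u^k=z^k+\eta f^k$, which equals $z^{k+1}+d^k$.\Eproof

\subsection{The Proof of Lemma~\ref{le:sum}}
Fix $u\in\R^p$, and define the following elements of $\R^p\times\R^p$:
\[
a:=(u-\xs,Wu),\quad a^k:=(u^k-\xs,w^k),\quad\hat a^k=(\hat u^k-\xs,\hat w^k),\quad
s^k:=\hat a^k+\frac{t_0}{t_k}(a-a^k).
\]
By Lemma~\ref{le:W}, $Q(a)\ge0$ and $Q(a-a^k)\ge0$. For $k<N$, the definition of $\hat a^{k+1}$ gives
\[
s^{k+1}=\hat a^k+\frac{t_0}{t_{k+1}}(a-a^k),\qquad\text{and hence}\qquad t_ks^k=c_k\hat a^k+t_{k+1}s^{k+1}.
\]
Since $Q$ is a quadratic form and $t_k=c_k+t_{k+1}$, it follows that
\begin{align*}
c_kQ(\hat a^k)+t_{k+1}Q(s^{k+1})&=t_kQ(s^k)+\frac{c_kt_{k+1}}{t_k}Q(s^{k+1}-\hat a^k)\\
&=t_kQ(s^k)+\frac{c_kt_0^2}{t_kt_{k+1}}Q(a-a^k)\ \ge\ t_kQ(s^k).
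\end{align*}
Thus $S_k+t_kQ(s^k)$ is nondecreasing in $k$, and its initial value is $t_0Q(a)\ge0$. For given $k$ and $y$, choose $u:=u^k+\frac{t_k}{t_0}(y-\hat u^k)$. Then $s^k=(y-\xs,W_ky)$, which proves the first claim.

Taking $y=\hat u^k$ gives $Q(\hat a^k)\ge-S_k/t_k$. Hence $S_{k+1}\ge(1-c_k/t_k)S_k=t_{k+1}S_k/t_k$. Since $S_0=0$, the second claim follows.\Eproof

\subsection{The Proof of Lemma~\ref{le:descent}}
First, $\Lc_{-1}=\Rc_0^2-\mu\eta c_0\norms{w^0}^2\le\Rc_0^2$. Now write $w:=\hat w^k$, $f:=f^k$, and $g:=g^k$. Using $z^k=\hat u^k-\eta f$ from Lemma~\ref{le:dyn}, we have
\[
\norms{z^{k+1}-\xs}^2-\norms{z^k-\xs}^2+2(S_{k+1}-S_k)=-c_k(2\beta-c_k)\norms{w}^2+2\eta c_k\iprods{w,f}.
\]
The inequality in Lemma~\ref{le:dyn} gives
\[
\norms{d^k}^2-\norms{d^{k-1}}^2\le c_k^2\norms{w}^2+2\eta c_k\iprods{w,f}-(1-\eta^2)\norms{f}^2-\eta^2\norms{g}^2.
\]
Since $\hat w^{k-1}=w-f-g$, we also have
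\[
c_k\norms{\hat w^{k-1}}^2-c_{k+1}\norms{w}^2=c_k\big[\norms{f+g}^2-2\iprods{w,f+g}\big]+(c_k-c_{k+1})\norms{w}^2.
\]
Add these three relations with weights $1$, $\lambda$, and $\mu\eta$. The terms in $\iprods{w,f}$ cancel, and we obtain
\begin{align*}
\Lc_k-\Lc_{k-1}\le{}&-c_k(2\beta-\mu c_k)\norms{w}^2-\lambda\big[(1-\eta^2)\norms{f}^2+\eta^2\norms{g}^2\big]\\
&+\mu\eta c_k\big[\norms{f+g}^2-2\iprods{w,g}\big]+\mu\eta(c_k-c_{k+1})\norms{w}^2.
\end{align*}
Because $c_k\le c$, the first three terms sum to at most $-c_k\Bc_k$. The last inequality of the lemma follows from admissibility and \eqref{eq:steps}. Note that $g=0$ when $T=0$.\Eproof

\subsection{The Proof of Lemma~\ref{le:point}}
Put $s:=S_k/t_k$. Lemma~\ref{le:sum} gives $\iprods{W_ky,y-\xs}\ge-s$ for all $y$. Let $h:=W_k\xs$ and take $y:=\xs-\frac b2h$. Then $\iprods{W_ky,h}\le2s/b$. On the other hand, $\norms{W_ky-h}\le\frac12\norms{h}$, so $\iprods{W_ky,h}\ge\frac12\norms{h}^2$. Therefore
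\[
b^2\norms{h}^2\le4bs\le\frac{4bS_{k+1}}{t_{k+1}}\le\frac{4S_{k+1}}{\nu},
\]
where we used Lemma~\ref{le:sum} and $t_{k+1}\ge\nu b$. Since $\hat w^k=W_k\hat u^k$ and $\hat u^k=z^{k+1}+d^k$,
\[
b\norms{\hat w^k}\le\norms{\hat u^k-\xs}+b\norms{h}\le\norms{z^{k+1}-\xs}+\norms{d^k}+\sqrt{2/\nu}\,\sqrt{2S_{k+1}}.
\]
The Cauchy--Schwarz inequality completes the proof.\Eproof

\subsection{The Proof of Theorem~\ref{th:restart}}
First consider one stage, with horizon $N\ge1$ and $c=\delta/16$. As in Corollary~\ref{co:const}, Lemma~\ref{le:point} gives $\Lc_k\ge\Pc_k/3$ for $0\le k\le N$. Together with Lemma~\ref{le:descent}, this yields
\begin{equation}\label{eq:stage}
\Pc_k\le3\Rc_0^2,\qquad\sum_{k=0}^Nc\,\Bc_k\le\Rc_0^2,\qquad\norms{z^{k+1}-\xs}^2\le\Rc_0^2+2c\norms{\hat w^k}^2.
\end{equation}
In particular, $\norms{\hat u^k-\xs}^2\le2\Pc_k\le6\Rc_0^2$. By \eqref{eq:avg}, $u^k$ satisfies the same bound. Lemma~\ref{le:W} and $x^k=u^k-\eta Wu^k$ then give
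\begin{equation}\label{eq:inside}
\norms{x^k-\xs}\le\sqrt6\,(1+1/b)\,\Rc_0\qquad(0\le k\le N).
\end{equation}

Next, $\hat u^k=z^{k+1}+c\hat w^k+\eta f^k$ and $\sqrt{2c}+c\le2\sqrt c$. Also, $\Bc_k\ge6c\norms{\hat w^k}^2+\frac94\norms{f^k}^2$ by Lemma~\ref{le:adm}(i). Hence
\[
\norms{\hat u^k-\xs}\le\Rc_0+2\sqrt c\,\norms{\hat w^k}+\norms{f^k}\le\Rc_0+\sqrt{10\,\Bc_k/9}.
\]
By \eqref{eq:avg}, $t_0u^N=\sum_{k=0}^Nc\,\hat u^k+b\,\hat u^N$. Using \eqref{eq:stage} and the Cauchy--Schwarz inequality, we get
\[
t_0\norms{u^N-\xs}\le\big[t_0+\sqrt{10t_0/9}+(\sqrt6-1)b\big]\Rc_0.
\]
Since $b\le\min\{1,t_0\}\le\sqrt{t_0}$ and $t_0\ge\delta N/16$, we conclude that
\begin{equation}\label{eq:fejer}
\norms{u^N-\xs}\le\big(1+3/\sqrt{t_0}\big)\Rc_0\le\big(1+12/\sqrt{\delta N}\big)\Rc_0.
\end{equation}

Now let $u_j$ be the value of $x+\eta w$ at the start of stage $j$. By \eqref{eq:fejer}, $\norms{u_{j+1}-\xs}\le(1+2^{-j/2})\norms{u_j-\xs}$. With $\Pi:=\prod_{j\ge0}(1+2^{-j/2})<\infty$, we therefore have
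\begin{equation}\label{eq:quasi}
\norms{u_j-\xs}\le\Pi\norms{u_i-\xs}\qquad\text{for all }j\ge i\text{ and all }\xs\in\zer{\Phi}.
\end{equation}
If $j$ is the last stage completed after $k$ iterations, then $k<N_0+\dots+N_{j+1}<4N_j$. Corollary~\ref{co:const} gives
\begin{equation}\label{eq:rate}
\norms{F\tilde x^k+\tilde\xi^k}=\norms{Wu_{j+1}}\le\frac{400\norms{u_j-\xs}}{\delta k}.
\end{equation}
This proves the first claim with $C:=400\Pi$.

Finally, $\{u_j\}$ is bounded, $Wu_j\to0$, and $W$ is continuous. Hence $\{u_j\}$ has a cluster point $x^\infty\in\zer{\Phi}$. Applying \eqref{eq:quasi} with $\xs=x^\infty$ shows that $u_j\to x^\infty$. With the same choice of $\xs$, \eqref{eq:rate} gives the $o(1/k)$ rate, and \eqref{eq:inside} gives the convergence of all iterates to $x^\infty$.\Eproof

\section{The Proof of Technical Results in Section~\ref{sec:lower}}

\subsection{The Proof of Lemma~\ref{le:resist}}
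\textbf{Step 1: a hard matrix.}
Let $E:=E_{n+1}(K)$, attained by $q_*$. The feasible polynomials form an affine space of dimension $n$, on which $q_*$ minimizes the convex function $\max_{z\in K}|q(z)|^2$. Its subdifferential at $q_*$ is the convex hull of the gradients of $q\mapsto|q(z)|^2$ over the points $z\in K$ with $|q_*(z)|=E$. By Carath\'eodory's theorem, there are $m\le n+1$ such points $z_i$, and weights $\pi_i\ge0$ with sum $1$, for which $q_*$ is a stationary point of the convex function $\sum_i\pi_i|q(z_i)|^2$. Hence this function is at least $E^2$ at every feasible $q$.

Identify $\R^{2m}$ with $\C^m$. Let $A$ multiply the $i$th coordinate by $z_i$, and put $x^\dagger:=D(\sqrt{\pi_i})_{i\le m}$ and $h:=Ax^\dagger$. Then $\norms{x^\dagger}=D$, and
\begin{equation}\label{eq:hard}
\norms{q(A)x^\dagger}\ge ED\qquad\text{for every feasible }q.
\end{equation}
For a linear isometry $U:\R^{2m}\to\R^p$, define
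\[
\Phi x:=U(AU^\top x-h),\qquad F:=\Phi+\sigma\Id.
\]
Then $\Phi Ux^\dagger=0$. The operator $\Phi$ is $\rho$-co-hypomonotone because $\re z_i+\rho|z_i|^2\ge0$. The linear part of $F$ is $U(A+\sigma\Id)U^\top+\sigma(\Id-UU^\top)$, which has norm at most $1$. The resolvents of $T$ carry no information about $U$.

\medskip\noindent\textbf{Step 2: the choice of $U$.}
Let $\Kc_0:=\{0\}$, $\Kc_j:=\mathrm{span}\{h,Ah,\dots,A^{j-1}h\}$ for $1\le j\le n$, and $\Kc_{n+1}:=\R^{2m}$, with spans taken over $\R$. Denote the queries by $y^1,\dots,y^n$ and the output by $y^{n+1}$. When $y^j$ is announced, $U$ has been defined on $\Kc_{j-1}$. Extend it isometrically to $\Kc_j$, mapping $\Kc_j\cap\Kc_{j-1}^\perp$ into the orthogonal complement of $U\Kc_{j-1}+\mathrm{span}\{y^1,\dots,y^j\}$. This is possible since $p\ge2m+n+1$.

For the final $U$, the vector $U^\top y^j$ lies in $\Kc_{j-1}$ and depends only on the restriction of $U$ to $\Kc_{j-1}$. For $j\le n$, it follows that $AU^\top y^j-h\in\Kc_j$. Thus the answer $Fy^j$ is determined at step $j$ and agrees with the final operator.

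Lastly, $U^\top\xout\in\Kc_n$, so $U^\top\xout=P(A)h$ for a real polynomial $P$ of degree at most $n-1$. Then $\Phi\xout=-Uq(A)x^\dagger$, where $q(z):=z(1-zP(z))$ is feasible. The claim follows from \eqref{eq:hard}.\Eproof

\subsection{The Proof of Lemma~\ref{le:green}}
Recall that $\rho=\cos\vartheta$ with $0<\vartheta\le\pi/2$, so $\alpha\le2/3$. Let $M(z):=\frac{1+e^{-i\vartheta}z}{1+e^{i\vartheta}z}$. A direct expansion gives
\[
|1+e^{i\vartheta}z|^2\im M(z)=-2\sin\vartheta\,(\re z+\rho|z|^2),\qquad
|1+e^{i\vartheta}z|^2\im\big(e^{i\vartheta}M(z)\big)=\sin\vartheta\,(1-|z|^2).
\]
Hence $M$ maps $K_\rho$ onto the closed sector $-\vartheta\le\arg M\le0$. It maps the complement of $K_\rho$ in the Riemann sphere onto the sector $0<\arg M<2\pi-\vartheta$, with $\arg M(\infty)=2\pi-2\vartheta$. Thus $\zeta:=M^\alpha$ maps this complement conformally onto the upper half-plane, and sends $\infty$ to $\zeta_0:=e^{i(\pi-\alpha\vartheta)}$. Define $G:=0$ on $K_\rho$, and
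\[
G:=\log\Big|\frac{\zeta-\bar\zeta_0}{\zeta-\zeta_0}\Big|=\frac12\log\Big(1+\frac{4\im\zeta\,\im\zeta_0}{|\zeta-\zeta_0|^2}\Big)\qquad\text{outside }K_\rho.
\]
This is the Green function with pole at $\infty$. The function $\log|q|-mG$ is subharmonic outside $K_\rho$ and bounded above near $\infty$. The maximum principle gives the stated bound on $|q|$, which is the Bernstein--Walsh inequality.

Now let $|z|\le1/3$ and $z\notin K_\rho$. For the principal logarithm,
\[
|\log M(z)|=\Big|\int_{-\vartheta}^{\vartheta}\frac{e^{i\varphi}z}{1+e^{i\varphi}z}\,d\varphi\Big|\le3\vartheta|z|\le\vartheta.
\]
So $\psi:=\arg\zeta$ satisfies $0<\psi\le3\alpha\vartheta|z|\le\alpha\vartheta\le\pi/3$. We have
\[
|\zeta-\zeta_0|^2=|\zeta|^2+1+2|\zeta|\cos(\psi+\alpha\vartheta)\ge4|\zeta|\cos^2\frac{\psi+\alpha\vartheta}{2}.
\]
Using $\log(1+x)\le x$, we obtain
\begin{equation}\label{eq:G}
G(z)\le\frac{\sin\psi\,\sin(\alpha\vartheta)}{2\cos^2\frac{\psi+\alpha\vartheta}{2}}.
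\end{equation}
The denominator is at least $1/2$, so $G(z)\le6\alpha^2\vartheta^2|z|$. Since $\delta=1-\cos\vartheta\ge4\vartheta^2/\pi^2$, this is at most $\frac23\pi^2\delta|z|\le7\delta|z|$.

As $z\to0$, we have $\psi=-2\alpha\sin\vartheta\,\re z+O(|z|^2)$, and the right-hand side of \eqref{eq:G} equals $\psi\tan(\alpha\vartheta/2)+O(\psi^2)$. This gives the second estimate.\Eproof

\subsection{The Proof of Theorem~\ref{th:lower}}
Write $E_m:=E_m(K_\rho)$, and let $q_m$ attain it. Lemma~\ref{le:resist} with $\sigma=0$ gives $\Err^0_n\ge E_{n+1}$.

On the circle $|z|=1/(3+7\delta m)$, Lemma~\ref{le:green} gives $|q_m|\le eE_m$. By Cauchy's estimate, $1=q_m'(0)\le e(3+7\delta m)E_m$. Taking $m=n+1$, we obtain
\[
\Err^0_n\ge\frac{1}{e(10+7\delta n)}\ge\frac{1}{30(1+\delta n)}.
\]

For the asymptotic bound, put $h_m(s):=q_m(s/m)/E_m$. Then $h_m(0)=0$ and $h_m'(0)=1/(mE_m)$. By Lemma~\ref{le:green}, uniformly on compact sets,
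\[
|h_m(s)|\le\exp\big(\Gamma\max\{-\re s,0\}+O(1/m)\big).
\]
By Montel's theorem, a subsequence converges to an entire function $h$ with
\[
h(0)=0,\qquad h'(0)=\limsup_{m\to\infty}\frac{1}{mE_m},\qquad|h(s)|\le\exp\big(\Gamma\max\{-\re s,0\}\big).
\]
The function $H(\zeta):=e^{i\Gamma\zeta/2}h(i\zeta)$ satisfies $|H(\zeta)|\le\exp(\Gamma|\im\zeta|/2)$. We now use Bernstein's inequality \cite[Theorem~11.1.2]{Boas}: if an entire function has exponential type at most $\gamma$ and modulus at most $1$ on $\R$, then its derivative has modulus at most $\gamma$ on $\R$. Hence $|H'(0)|\le\Gamma/2$. Since $h(0)=0$, we have $H'(0)=ih'(0)$. Therefore $\liminf_m mE_m\ge2/\Gamma$.\Eproof

\end{document}
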